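\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\AMC}{\mathrm{AMC}}

\title{Exponential Lower Bounds for the\\ Depth-Four Algebraic Monotone Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Algebraic Monotone Calculus of Hrube\v{s}, a proof of a DNF tautology is a monotone algebraic circuit for a polynomial whose coefficients count satisfied terms, less a shift $\eps>0$ that the prover may choose. We give explicit tautologies on $n$ variables whose proofs of depth three or four have size $\exp(n^{\Omega(1)})$ for \emph{every} shift. This answers a question left open by Part (2026), whose depth-three bounds do not go below exponentially small shifts. For a second family, we show that monotone circuits of \emph{unrestricted} depth need size $\exp(\Omega(n))$ for all shifts down to $\exp(-\Omega(n))$.
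\end{abstract}

\section{Introduction}

The subject of this paper is a problem in \emph{Proof Complexity} that can be stated entirely in terms of \emph{monotone algebraic circuits}. These are circuits over $\mathbb{R}$ with sum gates, product gates and non-negative constants.

Let $A$ be a DNF in Boolean variables $z_1,\ldots,z_n$, and let $\#_A(z)$ be the number of its terms that $z$ satisfies. For a real number $\eps$, called the \emph{shift}, define
\[
P_{A,\eps}=\sum_{z\in\{0,1\}^n}\big(\#_A(z)-\eps\big)\prod_{i\in[n]}\xi_{i,z_i},
\]
a polynomial in $2n$ indeterminates $\xi_{i,0},\xi_{i,1}$. A monotone circuit for $P_{A,\eps}$ with $\eps>0$ certifies that $A$ is a tautology. The \emph{Algebraic Monotone Calculus} ($\AMC$) of Hrube\v{s}~\cite{Hrubes} is the proof system based on these certificates. Up to a constant factor and an additive polynomial in the size of $A$, the $\AMC$ complexity of $A$ is the least monotone circuit size of $P_{A,\eps}$ over all $\eps>0$. The system simulates Resolution~\cite{Hrubes}, and its depth-three fragment already simulates Sherali--Adams~\cite{Part}.

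The main question about $\AMC$ is to find tautologies without short proofs. There are two obstacles. First, for $\eps<1$ the polynomial $P_{A,\eps}$ has the same monomials as $\prod_i(\xi_{i,0}+\xi_{i,1})$, so arguments about supports, such as that of Jerrum and Snir~\cite{JS}, say nothing. Second, the bound must hold however small $\eps$ is.

The first obstacle also arises in separating monotone $\mathrm{VP}$ from monotone $\mathrm{VNP}$. There Yehudayoff~\cite{Yehudayoff} and then Srinivasan~\cite{Srinivasan} overcame it by examining the sizes of coefficients. Later work~\cite{CDM,CDGM,CGM} treats exponentially small perturbations of an easy polynomial by a polynomial of low discrepancy. This does not cover $P_{A,\eps}$, where both parts are easy.

Part~\cite{Part} recently studied the bounded-depth fragments of $\AMC$. He proved a $2^{\Omega(n)}$ lower bound for depth-three ($\Sigma\Pi\Sigma$) proofs at shifts $\eps\geq 2^{-\Omega(n)}$. He also obtained bounds for formulas of bounded \emph{mixed-product depth} at shifts down to an inverse polynomial. These restrictions on $\eps$ matter: he showed that Tseitin tautologies, which are hard for depth three at constant shift, become easy at shift $2^{-\Theta(n\log n)}$. His bounds hold for every $\eps$ only in a subsystem equivalent to Sherali--Adams. A superpolynomial bound for every $\eps$ was left open, even at depth three.

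We solve this problem, and also its analogue at depth four.

\begin{theorem}\label{thm:all}
Fix $\gamma\in(0,1)$. There is an explicit sequence of DNF tautologies $A_n$, with $n$ variables and $n^{O(1)}$ terms, such that the following holds for every $\eps>0$. Suppose that
\[
P_{A_n,\eps}=\sum_{i=1}^{s}\prod_j f_{ij},
\]
where each $f_{ij}$ has non-negative coefficients, and has either degree at most $n^{1-\gamma}$ or at most $s$ monomials. Then $s\geq 2^{n^{\gamma/15}}$. In particular, all $\Sigma\Pi\Sigma$ and $\Sigma\Pi\Sigma\Pi$ proofs of $A_n$ have at least this size.
\end{theorem}

Here $n$ ranges over an infinite set, and explicit means constructible in time $n^{O(1)}$. The factors of low degree may have arbitrary complexity, and each product may group the variables in its own way. The tautologies $A_n$ have polynomial-size proofs of depth five, so the theorem also separates depth four from depth five (see the end of Section~\ref{sec:all}).

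Our second result places no restriction on the circuit. As far as we know, no superpolynomial bound for unrestricted circuits computing $P_{A,\eps}$ was known at any shift $\eps<1$.

\begin{theorem}\label{thm:circ}
There are a constant $\delta>0$ and an explicit sequence of DNF tautologies $A'_n$, with $n$ variables and $n^{O(1)}$ terms, such that for every $\eps\geq 2^{-\delta n}$, any monotone circuit for $P_{A'_n,\eps}$ has size at least $2^{\delta n}$.
\end{theorem}

This size bound is optimal up to the value of $\delta$. We do not prove a bound for unrestricted circuits at every shift, so the question for the full system $\AMC$ remains open.

\subsection{Proof Outline}

\paragraph{High level idea.} We start from the method of Srinivasan~\cite{Srinivasan}. A small monotone circuit writes a polynomial as a short sum of non-negative products, and one bounds each product by testing its coefficients numerically. The difficulty is that every product splits the variables differently. His solution, which builds on~\cite{BCMS}, is to place the hard instance where no split can anticipate it: on a random induced matching of an expander. Each product then separates many of the matched pairs.

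Our hard instance is a Tseitin tautology, and we place it in two ways. For Theorem~\ref{thm:all}, a random setting of selector variables puts it where every product almost separates one half of the instance from the other. (Selectors also appear in~\cite{Segerlind,Part}.) For Theorem~\ref{thm:circ}, we spread it over the edges of an expander, so that every balanced split cuts large induced matchings.

\paragraph{Detailed outline.} Our test is Grigoriev's signed density $D$ for Tseitin formulas~\cite{Grigoriev}. It has mean $1$, it annihilates the terms of the tautology, and it looks non-negative on any small set of variables. Following~\cite{GLMWZ,KMR,GPW}, we cut each product into pieces that fix a few Tseitin variables and leave the rest nearly unbiased. On such a piece the mean of $D$ is either at least $1/2$ or exponentially close to $0$; call the second kind \emph{null}. Testing the decomposition against $D$ then gives $-\eps$ on one side and at least a tiny negative number on the other. This proves Theorem~\ref{thm:circ}.

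For smaller $\eps$ this argument fails, because an error of any fixed size can outweigh $\eps$. There are two sources of error, and we remove each by an argument that is insensitive to scale.

The first source is the remainder left after cutting a product into pieces. We show by linear programming duality that one reweighting of the rows makes all the products decompose \emph{exactly}. This plays a role similar to Forster's normalization~\cite{Forster}.

The second source is the null pieces, whose total weight may be enormous compared with $\eps$. We do not estimate them one at a time. After multiplication by $D$ and by a parity, their sum is a matrix of low rank, and a low-rank matrix has little correlation with the parity \emph{relative to its own norm}. The drop in rank is the one used for monotone span programs by Pitassi and Robere~\cite{PR}, following Razborov~\cite{Razborov} and Sherstov~\cite{Sherstov}.

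\section{Defining the hard tautologies}

\paragraph{Notation.} Logarithms are to base $2$. Throughout, $M$ is a sufficiently large multiple of $128$, and
\[
d=M/32,\qquad k=d/4.
\]
For $w\in\{\pm1\}^M$ and $T\subseteq[M]$, let $w^T=\prod_{j\in T}w_j$. Degrees and Fourier coefficients of functions of $w$ refer to this basis. For $\sigma\in\{\pm1\}^I$, let $\one_\sigma$ be the indicator of the event $w_I=\sigma$. In a graph, $\partial U$ is the set of edges with exactly one endpoint in $U$, and $e(U,U')$ is the number of adjacent ordered pairs in $U\times U'$.

For each fixed $\Delta\geq3$ and all large even $n$, Alon~\cite{Alon} gives an explicit $\Delta$-regular graph on $n$ vertices whose non-trivial eigenvalues are at most $2\sqrt{\Delta-1}+1/2$ in absolute value. We need only these standard facts (see~\cite{HLW}).

\begin{lemma}[Expander mixing]\label{lem:mix}
Suppose the non-trivial eigenvalues of a $\Delta$-regular graph on $n$ vertices are at most $\lambda\Delta$ in absolute value. Then for all vertex sets $U,U'$,
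\[
\Big|e(U,U')-\frac{\Delta|U||U'|}{n}\Big|\leq\lambda\Delta\sqrt{|U||U'|},
\qquad
|\partial U|\geq(1-\lambda)\Delta|U|\Big(1-\frac{|U|}{n}\Big).
\]
\end{lemma}

\paragraph{The base tautology.} Let $H$ be such a graph of degree $8$, with a vertex set $V$ of size $M/4$ and edge set $[M]$. Its non-trivial eigenvalues are at most $6$ in absolute value, so $|\partial U|\geq|U|$ whenever $|U|\leq|V|/2$. Fix signs $(c_v)_{v\in V}$ with product $-1$. Say that $w\in\{\pm1\}^M$ \emph{violates} $v$ if $w^{\partial\{v\}}\neq c_v$, and let $N(w)$ be the number of violated vertices. Since $\prod_v w^{\partial\{v\}}=1$, we have $1\leq N(w)\leq M$.

Suppose that each $w_j$ is a function $w_j(z)$ of $n\geq M$ Boolean variables, given by a decision tree of depth $O(\log n)$. Form the DNF $A$ that has one term for each vertex $v$ and each consistent choice of leaves in the eight trees at $v$ that violates $v$. It has $n^{O(1)}$ terms and satisfies
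\[
\#_A(z)=N(w(z)).
\]
In particular, it is a tautology. Both of our families have this form.

\paragraph{The tautology $A_n$.} Let $q$ and $Q$ be the least powers of two with $q\geq(8M)^5$ and $Q\geq M^{8/\gamma}$. The variables encode, in binary,
\begin{itemize}
\item a \emph{pointer} $x_j\in[q]$ for each $j\in[M]$;
\item a \emph{selector} $t_{j,i}\in[Q]$ for each \emph{cell} $(j,i)\in[M]\times[q]$;
\item \emph{data bits} $y_{j,i,r}\in\{\pm1\}$ for each cell $(j,i)$ and each $r\in[Q]$.
\end{itemize}
The tree for $w_j$ reads $i=x_j$, then reads $r=t_{j,i}$, and outputs $y_{j,i,r}$. The number of variables satisfies $Q\leq n\leq3MqQ\leq M^{7+8/\gamma}$. Hence
\begin{equation}\label{eq:params}
n^{\gamma/15}\leq M\qquad\text{and}\qquad M^8\leq n^\gamma.
\end{equation}

\paragraph{The tautology $A'_n$.} Let $\lambda=1/2000$, and fix a constant $\Delta$ with $2\sqrt{\Delta-1}+1/2\leq\lambda\Delta$. Put $\ell=\lceil200\Delta\log(4M)\rceil$ and $n=\ell M$. Let $G$ be a $\Delta$-regular graph on $[n]$ as above. Split $[n]$ into groups $S_1,\ldots,S_M$ of size $\ell$, and write $S_T=\bigcup_{j\in T}S_j$. Define
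\[
w_j(z)=(-1)^{\sum_{\{a,b\}\in\partial S_j}z_az_b},
\]
where the boundary is taken in $G$. The tree for $w_j$ reads all of the at most $(\Delta+1)\ell$ variables that occur here.

\paragraph{The test density.} Write $c^U=\prod_{v\in U}c_v$, and define, following~\cite{Grigoriev},
\[
D(w)=\sum_{U\subseteq V:\ |U|\leq|V|/2,\ |\partial U|\leq d}c^U\,w^{\partial U}.
\]
Then $D$ has degree at most $d$, and $|D|\leq2^M$. For uniform $w$ we have $\E D=1$, since only $U=\emptyset$ contributes a constant. For $\sigma\in\{\pm1\}^I$, let $D_I(\sigma)=\E[D\mid w_I=\sigma]$. We call $\sigma$ \emph{null} if $D_I(\sigma)=0$.

\begin{lemma}\label{lem:D}
Let $|I|\leq d$ and $\sigma\in\{\pm1\}^I$.
\begin{enumerate}
\item Either $\sigma$ is null or $D_I(\sigma)\geq1$. If $\sigma$ assigns all the edges at some vertex and violates that vertex, then $\sigma$ is null.
\item If $|T|\leq d-|I|$, then $|\E[Dw^T\mid w_I=\sigma]|\leq D_I(\sigma)$. In particular, if $\sigma$ is null, then all Fourier coefficients of $\one_\sigma D$ of degree at most $d-|I|$ vanish.
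\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal U$ consist of the sets $U$ with $|U|\leq|V|/2$ and $\partial U\subseteq I$. Then $D_I(\sigma)=\sum_{U\in\mathcal U}c^U\sigma^{\partial U}$. Each $U\in\mathcal U$ has $|U|\leq|\partial U|\leq d=|V|/8$, so $\mathcal U$ is a group under symmetric difference. The map $U\mapsto c^U\sigma^{\partial U}$ is a character of this group, so its sum is $|\mathcal U|$ or $0$. If $\sigma$ violates $v$, then the character takes the value $-1$ at $\{v\}\in\mathcal U$, and the sum is $0$. This proves Item 1.

For Item 2, we may replace $D$ by $D_{I\cup T}$ in the expectation. The latter is non-negative by Item 1, and its mean given $w_I=\sigma$ is $D_I(\sigma)$.
\end{proof}

Call a distribution on $\{\pm1\}^M$ \emph{$\theta$-regular with core $\sigma\in\{\pm1\}^I$} if $|I|\leq d/2$, $w_I=\sigma$ with probability $1$, and $|\E w^T|\leq\theta^{|T|}$ for all $T\subseteq[M]\setminus I$ with $1\leq|T|\leq d$.

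\begin{lemma}\label{lem:regular}
Let $\theta\leq1/(4M)$, and let $w$ have a $\theta$-regular distribution with core $\sigma$. If $\sigma$ is null, then $|\E D(w)|\leq4^M\theta^{d/2}$. Otherwise $\E D(w)\geq1/2$.
\end{lemma}

\begin{proof}
After substituting $w_I=\sigma$, expand $D$ in the remaining variables. The constant coefficient is $D_I(\sigma)$. By Lemma~\ref{lem:D}, the coefficients of degree at most $d/2$ are at most $D_I(\sigma)$ in absolute value. The others have degree at most $d$ and absolute value at most $2^M$. Therefore
\[
|\E D(w)-D_I(\sigma)|\leq\big((1+\theta)^M-1\big)D_I(\sigma)+4^M\theta^{d/2}\leq0.3\,D_I(\sigma)+4^M\theta^{d/2}.
\]
For large $M$ we have $4^M\theta^{d/2}\leq0.2$. Now apply Item 1 of Lemma~\ref{lem:D}.
\end{proof}

\section{The lower bound at every shift}\label{sec:all}

In this section we prove Theorem~\ref{thm:all}. For $x\in[q]^M$ and $y\in\{\pm1\}^{M\times q}$, write $w=w(x,y)$ for the vector with $w_j=y_{j,x_j}$. The theorem reduces to the following statement.

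\begin{lemma}\label{lem:main}
For every $\eps>0$, there is no identity
\[
N(w(x,y))-\eps=\sum_{i=1}^{s}a_i(x)b_i(y)
\]
with $s\leq4^M$ and non-negative functions $a_i,b_i$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:all}, given Lemma~\ref{lem:main}]
By (\ref{eq:params}), it suffices to rule out $s\leq2^M$. Discard any zero products. As nothing cancels, every monomial of every product has degree exactly $1$ in each pair $\{\xi_{i,0},\xi_{i,1}\}$. Exchanging the monomial chosen from one factor must preserve this. Hence the factors of a product partition the $n$ pairs, and each factor has degree exactly $1$ in each of its own pairs.

Comparing coefficients, we see that $N(w(z))-\eps$ is a sum of $s$ products of non-negative functions on disjoint sets of Boolean variables. The degree of a factor is its number of variables, and its number of monomials is the size of its support.

Let $\beta=\lfloor Q/(M\log q)\rfloor$. Then $\beta\geq6M$, and by (\ref{eq:params}),
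\[
\beta\geq\frac{n}{6M^2q\log q}\geq\frac{n}{M^8}\geq n^{1-\gamma}.
\]
Choose all selectors independently and uniformly. This selects one data bit in each cell. Set all unselected data bits independently and uniformly. The variables that remain are the pointers $x$ and the selected bits $y$, and our function becomes $N(w(x,y))-\eps$. Consider one of the $s$ products.

\emph{Case 1: some factor has more than $\beta$ data bits.} This factor has degree more than $n^{1-\gamma}$, so its support has size at most $s$. An assignment to $r$ data bits of one cell agrees with our restriction with probability
\[
2^{-r}(1+r/Q)\leq(3/4)^r,
\]
and different cells are independent. So the product becomes zero, except with probability at most $s(3/4)^\beta$.

\emph{Case 2: every factor has at most $\beta$ data bits.} At most $M\log q$ factors contain a pointer bit. Together they contain at most $\beta M\log q\leq Q$ data bits. The number of these bits that are selected is a sum of independent indicators, one per cell, with total mean at most $1$. It is therefore less than $M$, except with probability at most $1/M!$. When it is less than $M$, split the product according to the values of these selected bits. This writes it as a sum of at most $2^M$ non-negative terms $a(x)b(y)$.

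The total failure probability is at most $4^M(3/4)^{6M}+2^M/M!<1$. So some restriction gives an identity with at most $s2^M\leq4^M$ terms, contradicting Lemma~\ref{lem:main}.
\end{proof}

Two further lemmas prepare the proof of Lemma~\ref{lem:main}. Let $I\subseteq[M]$ with $|I|\leq k$, and let $\alpha\in[q]^I$. Call a probability distribution $p$ on $[q]^M$ \emph{$\alpha$-spread} if
\begin{itemize}
\item $x_I=\alpha$ with probability $1$;
\item $p(x)\leq q^{k-M}$ for all $x$;
\item $\Pr_p[x_T=\tau]\leq q^{-0.9|T|}$ for all $T\subseteq[M]\setminus I$ and $\tau\in[q]^T$.
\end{itemize}
For fixed $\alpha$, these distributions form a polytope. Let $\mathcal K$ be the convex cone generated by all these polytopes. It is finitely generated, and hence closed. Each element of $\mathcal K$ is a non-negative combination of spread distributions with at most one for each $\alpha$.

\begin{lemma}[Reweighting]\label{lem:reweight}
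Let $a_0,\ldots,a_s$ be non-negative functions on $[q]^M$, with $s+1\leq q^{k/10}$. Then there is a probability distribution $\rho$ on $[q]^M$ such that the pointwise product $\rho a_i$ lies in $\mathcal K$ for every $i$.
\end{lemma}

\begin{proof}
We first show, by the usual argument~\cite{GLMWZ}, that every $\Omega\subseteq[q]^M$ of size at least $q^{M-k/10}$ supports a spread distribution. Take a maximal $I$ such that some $\alpha\in[q]^I$ has $\Pr_{x\in\Omega}[x_I=\alpha]\geq q^{-0.9|I|}$; the empty set qualifies. This probability is at most $q^{k/10-|I|}$, so $|I|\leq k$. Let $p$ be uniform on $\{x\in\Omega:x_I=\alpha\}$. This set has at least $q^{-0.9k}|\Omega|\geq q^{M-k}$ elements, which gives the second condition. The third follows from the maximality of $I$.

Now suppose the lemma fails. Then the compact convex set of tuples $(\rho a_0,\ldots,\rho a_s)$, with $\rho$ ranging over all distributions, is disjoint from the closed convex cone $\mathcal K^{s+1}$. A separating hyperplane gives functions $\phi_0,\ldots,\phi_s$ such that $\langle\phi_i,p\rangle\geq0$ for all $i$ and all $p\in\mathcal K$, while $\sum_i\langle\phi_i,\rho a_i\rangle<0$ for all $\rho$. Taking $\rho$ to be a point mass, we get
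\[
\sum_i\phi_i(x)a_i(x)<0\qquad\text{for every }x.
\]
So at each $x$, some $\phi_i$ is negative. Hence one $\phi_i$ is negative on at least $q^M/(s+1)\geq q^{M-k/10}$ points. These points support a spread distribution $p$, and $\langle\phi_i,p\rangle<0$. This is a contradiction.
\end{proof}

For $\alpha\in[q]^I$, write $y_\alpha=(y_{j,\alpha_j})_{j\in I}\in\{\pm1\}^I$. The next lemma is similar to the uniform marginals lemma of~\cite{GPW}.

\begin{lemma}\label{lem:goody}
Let $p$ be $\alpha$-spread. For all but a $2^{M-\sqrt q}$ fraction of the $y$, the distribution of $w(x,y)$ for $x\sim p$ is $\frac1{4M}$-regular with core $y_\alpha$.
\end{lemma}

\begin{proof}
Fix a non-empty $T\subseteq[M]\setminus I$, and let $\psi(y)=\E_{x\sim p}\prod_{j\in T}y_{j,x_j}$. This is a multilinear polynomial of degree $|T|$, and for uniform $y$,
\[
\|\psi\|_2^2=\sum_\tau\Pr_p[x_T=\tau]^2\leq q^{-0.9|T|}.
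\]
Hypercontractivity~\cite[Theorem 9.21]{OD} gives $\|\psi\|_r\leq(r-1)^{|T|/2}\|\psi\|_2$ for $r\geq2$. With $r=\sqrt q$, we obtain $\|\psi\|_r\leq q^{-0.2|T|}\leq(8M)^{-|T|}$. By Markov's inequality applied to $|\psi|^r$, the probability that $|\psi(y)|>(4M)^{-|T|}$ is at most $2^{-r}$. Take a union bound over $T$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Suppose there is such an identity. Put $a_0=1$ and $b_0=\eps$, so that $N(w)=\sum_{i=0}^sa_i(x)b_i(y)$. For large $M$ we have $4^M+1\leq q^{k/10}$, so Lemma~\ref{lem:reweight} applies. Multiplying by the distribution $\rho$ that it provides, and decomposing each $\rho a_i$, we get
\begin{equation}\label{eq:pieces}
\rho(x)N(w)=\sum_{(i,\alpha)}p_{i,\alpha}(x)\,b_{i,\alpha}(y).
\end{equation}
Here $p_{i,\alpha}$ is $\alpha$-spread and $b_{i,\alpha}$ is a non-negative multiple of $b_i$. The number of pairs $(i,\alpha)$ is at most $(s+1)2^Mq^k\leq16^Mq^k$. Since $\rho a_0\neq0$ and $\eps>0$, there is an $\alpha_0$ for which $b_{0,\alpha_0}$ is a positive constant. This is our only use of $\eps$.

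Let $\Gamma(x,y)$ be the part of the sum in (\ref{eq:pieces}) over those pairs for which $y_\alpha$ is \emph{not} null, and let $m(y)=\sum_x\Gamma(x,y)$. Let $\mathcal Y$ be the set of $y$ such that $m(y)>0$ and the conclusion of Lemma~\ref{lem:goody} holds for every $p_{i,\alpha}$. Define the matrix
\[
B(x,y)=
\begin{cases}
D(w)\,\Gamma(x,y)/m(y)&\text{if }y\in\mathcal Y,\\
0&\text{otherwise.}
\end{cases}
\]
We establish three properties of $B$. All expectations over $y$ are uniform.

\emph{$B$ has a large sum.} Since $\E D=1$, some assignment to the domain of $\alpha_0$ is not null. So $m(y)>0$ for at least a $2^{-k}$ fraction of the $y$. Lemma~\ref{lem:goody} excludes a fraction at most $16^Mq^k2^{M-\sqrt q}\leq2^{-M}$. Thus $\Pr[y\in\mathcal Y]\geq2^{1-M}$. For $y\in\mathcal Y$, the function $\Gamma(\cdot,y)/m(y)$ is a convex combination of distributions $p_{i,\alpha}$. Under each of these, $w$ is regular with a core that is not null. Lemma~\ref{lem:regular} gives $\sum_xB(x,y)\geq1/2$, and so
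\begin{equation}\label{eq:sum}
\E_y\sum_xB(x,y)\geq2^{-M}.
\end{equation}

\emph{$B$ has a small norm.} The same convex combination is a distribution with all entries at most $q^{k-M}$. Since $|D|\leq2^M$,
\begin{equation}\label{eq:norm}
\E_y\sum_xB(x,y)^2\leq4^Mq^{k-M}.
\end{equation}

\emph{The matrix $B'(x,y)=w^{[M]}B(x,y)$ has low rank.} By (\ref{eq:pieces}),
\[
\Gamma(x,y)=\rho(x)N(w)-\sum_{(i,\alpha)}\ \sum_{\sigma\text{ null}}p_{i,\alpha}(x)\cdot b_{i,\alpha}(y)\one[y_\alpha=\sigma]\cdot\one_\sigma(w),
\]
where $\sigma$ ranges over assignments to the domain $I$ of $\alpha$. We were free to insert the last factor, because $w_I=y_\alpha$ whenever $p_{i,\alpha}(x)\neq0$. By Lemma~\ref{lem:D}, $N$ is itself a sum of $128|V|=32M$ functions $\one_\sigma$, each with $\sigma$ null and defined on $8\leq k$ coordinates. So $\Gamma$ is a sum of at most $16^Mq^k2^k+32M\leq64^Mq^k$ terms of the form $f(x)g(y)\one_\sigma(w)$. In each of them $f,g$ are real functions, and $\sigma$ is null and defined on at most $k$ coordinates.

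For such a $\sigma$, Lemma~\ref{lem:D} shows that $\one_\sigma D$ has no Fourier coefficient of degree at most $d-k$. Multiplication by $w^{[M]}$ replaces each $w^T$ by $w^{[M]\setminus T}$. Hence $w^{[M]}\one_\sigma D$ has degree at most $M-d+k$. As a matrix indexed by $x$ and $y$, the monomial $w^T$ has at most $q^{|T|}$ distinct rows. There are at most $2^M$ monomials, and scaling rows or columns does not increase rank. Therefore
\begin{equation}\label{eq:rank}
\operatorname{rank}(B')\leq64^Mq^k\cdot2^Mq^{M-d+k}=128^Mq^{M-d+2k}.
\end{equation}

We now combine the three properties. Equip functions of $y$ with the inner product $\E_y[f(y)g(y)]$. The functions $h_x(y)=\prod_jy_{j,x_j}=w^{[M]}$, for $x\in[q]^M$, are orthonormal. Let $B'_x$ be the row of $B'$ indexed by $x$, and let $\Pi$ be the orthogonal projection onto the span of these rows. Then $\sum_x\|\Pi h_x\|^2\leq\operatorname{rank}(B')$. By Cauchy--Schwarz,
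\[
\E_y\sum_xB(x,y)=\sum_x\langle\Pi h_x,B'_x\rangle\leq\operatorname{rank}(B')^{1/2}\Big(\E_y\sum_xB(x,y)^2\Big)^{1/2}.
\]
Squaring, and using (\ref{eq:sum}), (\ref{eq:norm}) and (\ref{eq:rank}), we get
\[
4^{-M}\leq512^Mq^{3k-d}=512^Mq^{-M/128}.
\]
This is false for large $M$, since $q\geq(8M)^5$.
\end{proof}

\paragraph{Two consequences.} Part~\cite{Part} shows that a monotone formula with $L$ leaves and mixed-product depth $t$, relative to a bipartition of the variables, has a coefficient matrix of non-negative rank at most $L^{2^t}$. Take the pointer bits as one side. Lemma~\ref{lem:main} then gives $L\geq4^{M/2^t}$ for $P_{A_n,\eps}$ at every shift.

He also shows that for some $\eps>0$, our base tautology has a depth-three proof with $O(M^3)$ products. In $A_n$ the functions $w_j$ depend on disjoint sets of variables. The polynomial whose coefficient function is $\one[w_j=1]$, or $\one[w_j=-1]$, has a polynomial-size monotone $\Sigma\Pi\Sigma$ formula, with one product per leaf of the decision tree. Substituting these formulas into his proof gives a polynomial-size $\Sigma\Pi\Sigma\Pi\Sigma$ proof of $A_n$.

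\section{The lower bound for unrestricted circuits}

In this section we prove Theorem~\ref{thm:circ}, and $w=w(z)$ is as in the definition of $A'_n$. Note that $M=o(n)$. A partition $(X,Y)$ of $[n]$ is \emph{balanced} if $|X|,|Y|\geq n/3$. A \emph{rectangle} over $(X,Y)$ is the product of a subset of $\{0,1\}^X$ and a subset of $\{0,1\}^Y$. Like~\cite{Srinivasan}, we use the following decomposition.

\begin{lemma}[{\cite[Lemma 3.3]{RY}}]\label{lem:RY}
A multilinear polynomial in $n$ variables with a monotone circuit of size $s$ is a sum of $s+1$ products $g_ih_i$. Here $g_i$ and $h_i$ have non-negative coefficients, and depend on the two sides of a balanced partition that may vary with $i$.
\end{lemma}

For $f:\{0,1\}^n\to\mathbb R$, define $L(f)=\E_z[D(w(z))f(z)]$, where $z$ is uniform. Theorem~\ref{thm:circ} follows from the next lemma.

\begin{lemma}\label{lem:main2}
There is a constant $\delta_0>0$ such that $L(1)\geq1/2$, $L(N\circ w)\leq2^{-\delta_0n}$, and $L(\one_R)\geq-2^{-\delta_0n}$ for every rectangle $R$ over any balanced partition.
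\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:circ}, given Lemma~\ref{lem:main2}]
Take a monotone circuit of size $s$ for $P_{A'_n,\eps}$, and set every $\xi_{i,0}$ to $1$. Apply Lemma~\ref{lem:RY} and compare coefficients. This writes $N(w(z))-\eps$ as a sum of $s+1$ products $g(z_X)h(z_Y)$ of non-negative functions, over balanced partitions. Each product is at most $M$ everywhere, so after rescaling we may assume $g\leq1$ and $h\leq M$. Then $gh/M$ is the average, over uniform $\tau,\tau'\in[0,1]$, of the indicator of the rectangle $\{g>\tau\}\times\{h>M\tau'\}$. Applying $L$ gives
\[
2^{-\delta_0n}-\eps/2\geq-(s+1)M2^{-\delta_0n}.
\]
With $\delta=\delta_0/3$ and $\eps\geq2^{-\delta n}$, this forces $s\geq2^{\delta n}$ for large $n$.
\end{proof}

Set $\kappa=1/(160\Delta^2)$ and $\theta=2^{-\ell/(200\Delta)}$, so that $\theta\leq1/(4M)$. Let $R$ be a non-empty rectangle over a partition $(X,Y)$, and suppose that $z_F$ is constant on $R$ for some $F\subseteq[n]$. An edge of $G$ is \emph{live} if it joins $X\setminus F$ to $Y\setminus F$. An assignment $\zeta$ to a non-empty subset $I$ of $X\setminus F$, or of $Y\setminus F$, is \emph{heavy} if
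\[
\Pr_{z\in R}[z_I=\zeta]>4\cdot2^{-(1-\kappa)|I|}.
\]

\begin{lemma}\label{lem:bias}
Suppose no assignment is heavy. Let $1\leq|T|\leq2d$, and suppose that for each $j\in T$ the vertices of $S_j$ have total degree at least $\Delta\ell/8$ in the graph of live edges. Then $|\E_{z\in R}w^T|\leq\theta^{|T|}$. The same conclusion holds for uniform $z\in\{0,1\}^n$ and every $T$ with $1\leq|T|\leq2d$.
\end{lemma}

\begin{proof}
An edge between two groups of $T$ is counted twice in $w^T$. So $w^T$ is $-1$ to the power $\sum_{\{a,b\}\in\partial S_T}z_az_b$. Since $|S_T|\leq n/16$, Lemma~\ref{lem:mix} gives
\[
e(S_T,S_T)\leq(1/16+\lambda)\Delta\ell|T|.
\]
Hence at least $(1/16-\lambda)\Delta\ell|T|\geq\Delta\ell|T|/20$ live edges lie in $\partial S_T$. Let $I\subseteq X$ and $J\subseteq Y$ be the sets of their endpoints, so that $|I|+|J|\leq2\Delta\ell|T|$. Let $\Lambda$ be the $I\times J$ adjacency matrix of these edges.

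Choose edges greedily, each time discarding the at most $2\Delta^2$ edges that meet a neighbour of either endpoint. This produces an induced matching of size at least $\ell|T|/(40\Delta)$. So the rank $r$ of $\Lambda$ over $\mathbb F_2$ is at least $\ell|T|/(40\Delta)$.

On $R$ we have $w^T=f(z_X)g(z_Y)(-1)^{z_I^\top\Lambda z_J}$, where $f$ and $g$ take values $\pm1$. Up to permuting rows and columns, the matrix with entries $(-1)^{z_I^\top\Lambda z_J}$ is the tensor product of a Hadamard matrix of order $2^r$ and an all-ones matrix. Its operator norm is thus $2^{(|I|+|J|-r)/2}$. As no assignment is heavy, the vector $\zeta\mapsto\E_R[f\cdot\one[z_I=\zeta]]$ has Euclidean norm at most $2\cdot2^{-(1-\kappa)|I|/2}$, and similarly for $g$ and $J$. Since $z_X$ and $z_Y$ are independent on $R$,
\[
\Big|\E_{z\in R}w^T\Big|\leq4\cdot2^{(\kappa(|I|+|J|)-r)/2}\leq4\cdot2^{-\ell|T|/(160\Delta)}\leq\theta^{|T|}.
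\]

For uniform $z$, take $R=\{0,1\}^n$, $F=\emptyset$ and $X=S_T$. No assignment is heavy, and all of the at least $(15/16-\lambda)\Delta\ell|T|$ edges of $\partial S_T$ are live. The same calculation applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main2}]
By Lemma~\ref{lem:bias}, for uniform $z$ the vector $w$ is $\theta$-regular with empty core. Lemma~\ref{lem:regular} gives $L(1)\geq1/2$. By Lemma~\ref{lem:D}, every non-zero Fourier coefficient of $ND$ has degree between $d-8$ and $d+8$. Each is at most $M2^M$ in absolute value. So Lemma~\ref{lem:bias} gives $L(N\circ w)\leq M4^M\theta^{d-8}=2^{-\Omega(n)}$.

Now let $R$ be a non-empty rectangle over a balanced partition $(X,Y)$. We partition it recursively. A \emph{state} is a triple $(R',F_1,W)$, with $R'\subseteq R$ a non-empty rectangle, $F_1\subseteq[n]$ and $W\subseteq[M]$. Put $F=F_1\cup S_W$. In every state, both $z_F$ and $w_W$ are constant on $R'$. Live edges and heavy assignments refer to $R'$ and $F$. Starting from $(R,\emptyset,\emptyset)$, we apply the first of the following rules that is applicable, discarding empty parts.
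\begin{enumerate}
\item If $|F_1|>\lambda n$, stop and declare an \emph{error}.
\item If for some $j\notin W$ the vertices of $S_j$ have total live degree less than $\Delta\ell/8$, split $R'$ by the value of $z_{S_j}$. On each part $w_j$ has the form $f(z_X)g(z_Y)$ with $f,g$ taking values $\pm1$, because every edge of $\partial S_j$ has a fixed endpoint. Split further by the values of $f$ and $g$, and add $j$ to $W$.
\item If some assignment $\zeta$ to a set $I$ is heavy, split $R'$ into the part where $z_I=\zeta$ and the rest. In the first part only, add $I$ to $F_1$.
\item Otherwise, stop.
\end{enumerate}
Each split enlarges $W$, enlarges $F_1$ or shrinks $R'$, so the process terminates.

\emph{We always have $|W|\leq d/2$.} Assume this before an application of Rule 2, and consider a state just after it. Then $|F_1|\leq\lambda n$ and $|F|\leq\lambda n+n/64+\ell\leq n/12$. So $X\setminus F$ and $Y\setminus F$ each have at least $n/4$ elements. Let $U=S_W\setminus F_1$. When an index $j\in W$ was added, no vertex of $U\cap S_j$ was fixed, and every edge from such a vertex to the opposite side outside the present $F$ was live. Thus
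\[
\frac{\Delta|S_W|}{8}>e(U\cap X,Y\setminus F)+e(U\cap Y,X\setminus F)\geq\frac{\Delta|U|}{4}-2\lambda\Delta n,
\]
where the last step is Lemma~\ref{lem:mix}. Since $|U|\geq|S_W|-\lambda n$, we get $|S_W|<18\lambda n<n/64$. That is, $|W|<d/2$.

\emph{Errors have small measure.} Let $\mu$ be the uniform measure on $\{0,1\}^n$. Give a state the potential
\[
\Phi=2^{-|W|}\Big(\mu(R')\,2^{-|F|+\kappa|F_1|}\Big)^{1/2}.
\]
We check that no split increases the total potential. Suppose Rule 2 fixes $u$ new variables. It creates at most $4\cdot2^u$ parts, and the square roots of their measures sum to at most $2\cdot2^{u/2}\mu(R')^{1/2}$. The changes in $|W|$ and $|F|$ cancel this factor. In Rule 3, let $\pi$ be the probability of the heavy assignment. The first part has potential $(\pi2^{-(1-\kappa)|I|})^{1/2}\Phi\leq(\pi/2)\Phi$. The second has potential $\sqrt{1-\pi}\,\Phi\leq(1-\pi/2)\Phi$.

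The initial potential is at most $1$. In an error state, $\mu(R')\leq2^{-|F|}$ and $|F_1|>\lambda n$, so
\[
\mu(R')\leq\big(\mu(R')2^{-|F|}\big)^{1/2}\leq2^{M-\kappa\lambda n/2}\,\Phi.
\]
The errors therefore have total measure at most $2^{M-\kappa\lambda n/2}$.

Finally, consider a state that stops by Rule 4. By Lemma~\ref{lem:bias} and the bound on $|W|$, for uniform $z\in R'$ the vector $w$ is $\theta$-regular with core $w_W$. Lemma~\ref{lem:regular} gives $L(\one_{R'})\geq-4^M\theta^{d/2}\mu(R')$. Summing over all final states, and using $|D|\leq2^M$ on the errors, we obtain
\[
L(\one_R)\geq-4^M\theta^{d/2}-4^M2^{-\kappa\lambda n/2}.
\]
Both terms are $2^{-\Omega(n)}$ in absolute value, because $\theta^d=2^{-n/(6400\Delta)}$ and $M=o(n)$.
\end{proof}

\end{document}
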